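\documentclass[reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\numberwithin{equation}{section}

\title{Companions to the Gordon--Bressoud identities for all moduli and difference ideals at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend to all moduli the companions to Gordon's identities proved by Afsharijoo, Dousse, Jouhet and Mourtada, and match them with the Gordon--Bressoud partitions by an explicit bijection. For each Gordon--Bressoud identity, we also construct one ideal whose reverse lexicographic and lexicographic leading ideals are the two sides of the identity. It follows that these sides can be matched by splitting the forbidden parts. Our proofs rely on Durfee dissections, difference equations at roots of unity, and a count of their solutions.
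\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda=(\lambda_1,\dots,\lambda_s)$ be a partition, that is, a finite non-increasing sequence of positive integers. Its weight is the sum of its parts, its length is $s$, and we write $f_u$ for the multiplicity of the part $u$. The Rogers--Ramanujan identities are the case $M=5$ of a family of partition identities indexed by a modulus $M$, found by Gordon~\cite{Go} for odd $M$ and by Bressoud~\cite{B} for even $M$. To state them, we fix for the whole paper
$$M\geq4,\qquad r=\lfloor M/2\rfloor,\qquad k=r-1,\qquad 1\leq i\leq r.$$
A \emph{cluster} is an index $u$ with $f_u+f_{u+1}=k$, and its weight is $uf_u+(u+1)f_{u+1}$. Let $\cT^M_i$ be the set of partitions such that $f_1\leq i-1$, $f_u+f_{u+1}\leq k$ for all $u\geq1$, and, if $M$ is even, every cluster $u\geq1$ has weight congruent to $i-1$ modulo $2$. Call an integer \emph{forbidden} if it is congruent to $0$ or $\pm i$ modulo $M$, and let $\cE^M_i$ be the set of partitions without forbidden parts. Roman letters count the partitions of $n$ in these sets.

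\begin{Theorem}[Gordon, Bressoud]\label{th:GB}
If $i<M/2$, then $T^M_i(n)=E^M_i(n)$ for all $n\geq0$.
\end{Theorem}

The link with commutative algebra goes through the ring $\cR=\C[x_1,x_2,\dots]$, where $x_n$ has weight $n$. Put $x_\lambda=x_{\lambda_1}\cdots x_{\lambda_s}$. Among monomials of the same weight, the \emph{weighted lexicographic order} is the lexicographic order on partitions, and the \emph{weighted reverse lexicographic order} is its opposite. A monomial is \emph{standard} for an ideal if it is not the leading monomial of one of its elements. Let $\cJ_{r,i}$ be generated by $x_1^i$ and by the iterated derivatives of $x_1^r$, for the derivation $Dx_n=x_{n+1}$. Bruschek, Mourtada and Schepers~\cite{BMS} showed that its reverse lexicographic standard monomials are indexed by $\cT^{2r+1}_i$. By studying the other order, Afsharijoo~\cite{A} was led to a third family of partitions, which we now describe.

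Starting from a row $t\in\{1,\dots,s\}$ of $\lambda$, put $t_1=t$ and, as long as $t_\ell\geq1$,
\begin{equation}\label{eq:steps}
t_{\ell+1}=\begin{cases}t_\ell-\lambda_{t_\ell}&\text{if }\ell<i,\\ t_\ell-\lambda_{t_\ell}+1&\text{if }\ell\geq i.\end{cases}
\end{equation}
The numbers $\lambda_{t_1},\dots,\lambda_{t_k}$ are the \emph{new parts} of $(\lambda_1,\dots,\lambda_t)$ in the sense of~\cite{A}. We say that the row $t$ is \emph{full} if $t_1,\dots,t_k$ are all positive, and then define its \emph{excess} by
$$e_t=\lambda_{t_1}+\dots+\lambda_{t_k}-(r-i)-s.$$
Afsharijoo's set, denoted by $\cC_{r,i}$ in~\cite{ADJM} and by $\cC^{2r+1}_i$ here, consists of the partitions with $f_1\leq i-1$ whose last row is not full or has nonnegative excess. Her conjecture is the main theorem of~\cite{ADJM}.

\begin{Theorem}[Afsharijoo--Dousse--Jouhet--Mourtada]\label{th:ADJM}
If $M$ is odd, then $C^M_i(n)=T^M_i(n)=E^M_i(n)$ for all $n\geq0$.
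\end{Theorem}

Ait El Manssour and Pogudin~\cite{AP} then proved that $\cC^{2r+1}_i$ does index the lexicographic standard monomials of $\cJ_{r,i}$, which refines the first equality by the length. Dousse, Jouhet and Konan~\cite{DJK}, building on Warnaar~\cite{W}, gave a combinatorial derivation, from Theorem~\ref{th:GB}, of the $q$-series identity used in~\cite{ADJM} and of its even moduli analogues. For even moduli, we know of no earlier analogue of the set $\cC_{r,i}$ or of the ideal $\cJ_{r,i}$; the second is asked for in~\cite[Section~7]{ADJM}.

The even companion turns out to be given by a parity condition on the new parts:
$$\cC^{2r}_i:=\{\lambda\in\cC^{2r+1}_i\;:\;\text{every full row of $\lambda$ has even excess}\}.$$
Our first result extends Theorem~\ref{th:ADJM} to all moduli and strengthens both of its equalities.

\begin{Theorem}\label{th:main}
Let $M\geq4$ and $1\leq i\leq M/2$.
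\begin{enumerate}
\item There is an explicit bijection $\cC^M_i\to\cT^M_i$ preserving weight and length. The bijection for $M=2r$ is the restriction of the one for $M=2r+1$.
\item If $i<M/2$, there is a bijection $\cT^M_i\to\cE^M_i$ under which the image of each partition is obtained by splitting each forbidden part into non-forbidden ones, and keeping all the other parts.
\end{enumerate}
In particular, $C^M_i(n)=T^M_i(n)=E^M_i(n)$ for all $n\geq0$ whenever $i<M/2$.
\end{Theorem}

For instance, when $(M,i,n)=(6,2,7)$, the new set consists of $(7)$, $(6,1)$, $(5,2)$, $(4,3)$ and $(3,3,1)$, while $\cT^6_2$ and $\cE^6_2$ are the partitions into distinct parts and into odd parts.

The paper~\cite{ADJM} also shows that $\cC_{r,i}$ equals a set $\cD_{r,i}$ defined by Durfee rectangles and squares. It asks for a bijection with Andrews' set $\cA_{r,i}$ from~\cite{A79}, and finds one for $i\in\{1,r-1,r\}$.

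\begin{Corollary}\label{cor:AD}
For all $1\leq i\leq r$, there is an explicit weight-preserving bijection $\cA_{r,i}\to\cD_{r,i}$.
\end{Corollary}

The second part of Theorem~\ref{th:main} comes from an ideal which sees the product side. Put
$$\zeta=e^{\pi\sqrt{-1}/M},\qquad \tau=\zeta^2,\qquad \chi_j=\zeta^j+\zeta^{-j},\qquad x(z)=\chi_i+\sum_{n\geq1}x_nz^n,$$
$$L(z)=\begin{pmatrix}x(z)&-1\\1&0\end{pmatrix},\qquad G_m(z)=L(\tau^{m-1}z)\cdots L(\tau z)L(z).$$
Let $\cK^M_i\subset\cR$ be generated by the coefficients of the entries of $G_M(z)-(-1)^i\,\mathrm{Id}$.

\begin{Theorem}\label{th:ideal}
Let $M\geq4$ and $1\leq i\leq M/2$.
\begin{enumerate}
\item The weighted reverse lexicographic standard monomials of $\cK^M_i$ are the $x_\lambda$ with $\lambda\in\cT^M_i$.
\item If $i<M/2$, the weighted lexicographic standard monomials of $\cK^M_i$ are the $x_\lambda$ with $\lambda\in\cE^M_i$, and $\cR/\cK^M_i$ is the polynomial ring on the variables with non-forbidden index.
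\end{enumerate}
\end{Theorem}

Iima and Yoshino~\cite[Problem~2.3]{IY} asked for such an ideal for the first Rogers--Ramanujan identity. Their problem was recently solved by Guo, Shen, Liu and Zhi~\cite{GSLZ}, who also deduced a matching between the two sides. We therefore claim no novelty for the case $(M,i)=(5,2)$ of Theorems~\ref{th:ideal} and~\ref{th:main}(2). The proofs below cover all $(M,i)$ at once, and use neither Theorem~\ref{th:GB}, nor Theorem~\ref{th:ADJM}, nor any $q$-series identity.

Keeping the terms of highest degree gives the even analogue of $\cJ_{r,i}$. Put $\bar x(z)=x(z)-\chi_i$ and $\Pi_m(z)=\bar x(z)\bar x(\tau z)\cdots\bar x(\tau^{m-1}z)$. With $\tau$ replaced by $1$, and after rescaling the variables, $\cJ_{r,i}$ is generated by $x_1^i$ and the coefficients of $\Pi_r$.

\begin{Corollary}\label{cor:even}
Let $M=2r$. Let $\cJ'_{r,i}$ be generated by $x_1^i$, the coefficients of $\Pi_r(z)$, and the coefficients of $z^n$ in $\Pi_{r-1}(z)$ for $n\equiv i\bmod2$. These generators form a Gr\"obner basis for the weighted reverse lexicographic order, and the standard monomials are indexed by $\cT^{2r}_i$. On the other hand, no graded ideal stable under $D$ has a quotient with Hilbert--Poincar\'e series $\sum_nT^{2r}_i(n)q^n$.
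\end{Corollary}

So the reverse lexicographic question of~\cite[Section~7]{ADJM} has a negative answer for differential ideals in the strict sense, and a positive one when derivatives are replaced by $\tau$-shifts.

Several of our tools are borrowed. Difference equations with scalar monodromy underlie Coxeter's friezes~\cite{Cox}. The relations~\eqref{eq:fold} below are of the kind met in the RSOS models~\cite{BR}, and were suggested by the $\mathcal Z$-algebras of Lepowsky and Wilson~\cite{LW} and their deformation~\cite{HJKOS}. Products such as $\Pi_m$ correspond to the wheel conditions of~\cite{FJMM}. Section~\ref{sec:count} uses Baxter's $TQ$-equation~\cite{Bax}, together with a separation of scales in the manner of Eremenko and Gabrielov~\cite{EG}.

Section~\ref{sec:words} encodes Durfee dissections and new parts by words. Section~\ref{sec:bij} proves Theorem~\ref{th:main}(1) and Corollary~\ref{cor:AD}. In Section~\ref{sec:ideal} we find generators and leading monomials of $\cK^M_i$, and in Section~\ref{sec:count} we show that there are no other leading monomials and finish the proofs. Section~\ref{sec:final} lists what remains open.

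\section{Durfee dissections and words}\label{sec:words}

A \emph{word} is a sequence $w=(w_1,w_2,\dots)$ of nonnegative integers, almost all zero. For $j,u\geq1$, set
$$n_j=\#\{u:w_u\geq j\},\qquad \gamma_u=\#\{v<u:w_v<w_u\},\qquad |w|=\sum_jn_j,\qquad \|w\|=\sum_jn_j^2+\sum_u\gamma_u.$$

For a partition $\nu$, the map $\sigma(t)=t-\nu_t$ is strictly increasing on the set of rows, and $\sigma(t)<t$. For $u\geq1$, the \emph{$u$-th chain} of $\nu$ is the longest sequence of rows such that $\sigma$ sends the first one to $1-u$, and each of the others to the preceding one. Let $w_u$ be its number of rows. We call a Durfee square \emph{exact} if it is non-empty and the part of $\nu$ in its last row equals its side.

\begin{Lemma}\label{lem:words}
The map $\nu\mapsto w$ is a bijection from partitions to words. The $j$-th successive Durfee square of $\nu$ has side $n_j$, its rows are the $j$-th rows of the chains, and the part in the $j$-th row of the $u$-th chain is
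\begin{equation}\label{eq:part}
n_j+\#\{v<u:w_v=j-1\}.
\end{equation}
Consequently $\nu$ has weight $\|w\|$ and length $|w|$. The parts in a chain $u$ of maximal length add up to $|w|+\gamma_u$. The first $c$ squares are all exact if and only if $w_1\geq c$.
\end{Lemma}

\begin{proof}
Let $N_j$ be the number of rows in the first $j$ squares. By maximality of the squares, $t\leq N_j$ if and only if $\sigma(t)\leq N_{j-1}$. Thus $\sigma$ sends the rows of each square increasingly to rows of the previous one, or to nonpositive integers in the case of the first square. So the rows of $\nu$ are the pairs $(u,j)$ with $1\leq j\leq w_u$, listed by increasing $j$ and then by decreasing $u$. If $(u,0)$ stands for $1-u$, then $\sigma(u,j)=(u,j-1)$.

Conversely, for any word this rule defines a strictly increasing map with $\sigma(t)<t$, and hence a partition. The part $t-\sigma(t)$ in row $(u,j)$ counts the $v<u$ with $w_v\geq j-1$ and the $v\geq u$ with $w_v\geq j$. This is~\eqref{eq:part}, and the remaining assertions follow from it.
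\end{proof}

Put $c=\max(r-i-1,0)$. Let $\cW_i$ be the set of words with letters at most $k$ which, if $i<r$, also satisfy $c\leq w_1\leq k-1$.

\begin{Proposition}\label{prop:words}
There is an explicit bijection $\lambda\mapsto w$ from $\cC^{2r+1}_i$ to $\cW_i$ such that $\lambda$ has weight $\|w\|-n_1-\dots-n_c$ and length $|w|-c$. The full rows of $\lambda$ correspond to the indices $u$ with $w_u=k$, and their excess is $\gamma_u-1$ if $i<r$, and $\gamma_u$ if $i=r$.
\end{Proposition}

\begin{proof}
For a full row we have $e_t=t-s-t_{k+1}$. If $f_1\geq i$, then the row $t=s$ is full and $t_{k+1}\geq1$. So a partition lies outside $\cC^{2r+1}_i$ exactly when its last row is full with $t_{k+1}\geq1$. Since both maps in~\eqref{eq:steps} are increasing, this happens exactly when some row is full with $t_{k+1}\geq1$.

If $i=r$, all the steps in~\eqref{eq:steps} are given by $\sigma$, and we apply Lemma~\ref{lem:words} to $\nu=\lambda$. The set $\cC^{2r+1}_r$ consists of the partitions with at most $k$ squares, the full rows are those of the $k$-th square, and $e_t=\gamma_u$.

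Now let $i<r$, so that $c=k-i$, and let $\lambda$ be any partition. Draw $c$ successive maximal rectangles with $d_j\geq1$ columns and $d_j-1$ rows, and then successive Durfee squares. For each $j\leq c$, insert a part $d_j$ just below the $j$-th rectangle. The result is a partition $\nu$ whose first $c$ squares are exact, and deleting the last rows of these squares gives back $\lambda$. By Lemma~\ref{lem:words}, we obtain a bijection from all partitions to all words with $w_1\geq c$, with the stated weight and length. The inserted rows are the first $c$ rows of the first chain.

Let $N'_j=N_j-\min(j,c)$ be the number of rows in the first $j$ blocks of $\lambda$. By maximality of the blocks,
\begin{equation}\label{eq:blocks}
t\leq N'_j\iff\begin{cases}t-\lambda_t+1\leq N'_{j-1}&\text{if }j\leq c,\\ t-\lambda_t\leq N'_{j-1}&\text{if }j>c.\end{cases}
\end{equation}
Hence a row $t$ is full if and only if $t>N'_{k-1}$, and $t_{k+1}\geq1$ if and only if $t_{i+1}>N'_c$.

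A row $t$ in block $j$ of $\lambda$ is the row $t+\min(j-1,c)$ of $\nu$. In the numbering of $\lambda$, and away from the inserted rows, the map $\sigma$ of $\nu$ is therefore $t\mapsto t-\lambda_t$ on the blocks $j\geq c+2$, and $t\mapsto t-\lambda_t+1$ on the blocks $2\leq j\leq c+1$.

Suppose that $w\in\cW_i$. The full rows are then those of block $k$, and they belong to chains $u\geq2$. By the previous paragraph, $t_1,\dots,t_k$ are the rows of the chain, in reverse order. So
$$e_t=(|w|+\gamma_u)-(c+1)-(|w|-c)=\gamma_u-1.$$
This is nonnegative because $w_1<k$, and thus $\lambda\in\cC^{2r+1}_i$.

Suppose that $w\notin\cW_i$. If some letter exceeds $k$, there is a row $t>N'_k$, and~\eqref{eq:blocks} gives $t_i>N'_{c+1}$ and $t_{i+1}>N'_c$. Otherwise $w_1=k$, and we start from the $k$-th row of the first chain. Then $t_i=N'_{c+1}$ is the last row of an exact square, so $t_{i+1}=N'_c+1$. In both cases $t_{k+1}\geq1$, and $\lambda\notin\cC^{2r+1}_i$.
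\end{proof}

\section{Bijection between $\cC^M_i$ and $\cT^M_i$}\label{sec:bij}

A \emph{configuration} $X$ is a finite multiset of \emph{strings} $(j,J)$, with length $1\leq j\leq k$ and label $J\geq0$. If $n_j$ is the number of strings of length at least $j$, the weight and length of $X$ are
$$\sum_j(n_j^2-n_j)+\sum_{(j,J)\in X}J\qquad\text{and}\qquad\sum_jn_j.$$
The \emph{height} $h(X)$ is the maximum of $j-J$. In all such maxima we include a fictitious string $(0,0)$.

The next lemma matches configurations with partitions in which parts equal to $0$ are allowed. Bijections of this kind are due to Warnaar~\cite{W} and to Dousse, Jouhet and Konan~\cite{DJK}. We include a short construction, modelled on the algorithm of Kerov, Kirillov and Reshetikhin~\cite{KKR}, from which the properties we need can be read off.

\begin{Lemma}\label{lem:Lambda}
There is an explicit bijection $\Lambda$, preserving weight and length, from configurations to finitely supported sequences $(f_u)_{u\geq0}$ of nonnegative integers with $f_u+f_{u+1}\leq k$ for all $u\geq0$. It satisfies:
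\begin{enumerate}
\item $f_0=h(X)$, and $f_0+f_1=k$ if and only if $(k,k-f_0)\in X$;
\item the labels of the strings of length $k$ and the weights of the clusters $u\geq0$ have the same set of residues modulo $2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $h=h(X)$ and $m(X)=\max(2j-J)-2h$. Then $m(X)\leq k-h$, with equality if and only if $(k,k-h)\in X$.

If $h=0$, let $X^-$ be obtained by replacing each $(j,J)$ with $(j,J-j)$. This is a bijection from the configurations of height $0$ to all configurations. It lowers the weight by the length, and $h(X^-)=m(X)$.

If $h\geq1$, choose a shortest string $(j,J)$ with $j-J=h$. Let $\delta X$ be obtained by replacing it with $(j-1,J)$, which is deleted if $j=1$, and adding $2$ to the labels of the $n_j-1$ other strings of length at least $j$. The weight is unchanged and the length drops by $1$. The height becomes $h-1$, and $(j-1,J)$ is a longest string attaining it. The quantity $2j'-J'$ drops by $2$ on the strings of length at least $j$. On the shorter strings it is at most $j+h-2$, which is its value on $(j-1,J)$. Hence $m(\delta X)=m(X)\leq k-h$.

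Conversely, let $Y$ have height $h-1$ and $m(Y)\leq k-h$. A longest string $(j-1,J)$ attaining its height has $j\leq k$, and the longer strings have labels at least $J+2$. Lowering these labels by $2$ and replacing $(j-1,J)$ with $(j,J)$ inverts $\delta$. So $\delta$ is a bijection from the configurations of height $h$ to those of height $h-1$ with $m\leq k-h$.

Let $\Lambda(\emptyset)$ be the zero sequence. For $X\neq\emptyset$, let $\Lambda(X)=(0,\Lambda(X^-))$ if $h=0$, and let $\Lambda(X)$ be $\Lambda(\delta X)$ with $f_0$ increased by $1$ if $h\geq1$. By induction on weight plus length, $f_0=h(X)$ and $f_1=m(X)$, which gives (1). Sequences decompose in exactly the same two ways, so the same induction shows that $\Lambda$ is a bijection.

We prove (2) by the same induction. Let $h\geq1$. The residues for $X$ are those for $\delta X$, together with $k-h$ if $(k,k-h)\in X$. The clusters of $\Lambda(X)$ are those of $\Lambda(\delta X)$, together with the cluster $u=0$, of weight $k-h$, if $f_0+f_1=k$. These two conditions agree by (1). Let $h=0$. The labels and the cluster weights are both shifted by $k$, and a cluster at $u=0$ has the same weight $k$ as the cluster at $u=1$ which it forces.
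\end{proof}

For $0\leq b\leq k$ and a word $w$ with letters at most $k$, define
$$\Phi_b(w)=\bigl\{\bigl(w_u,\ \gamma_u+\max(w_u-b,0)\bigr)\;:\;w_u\geq1\bigr\}.$$
A word can be rebuilt uniquely from an arbitrary multiset of pairs $(w_u,\gamma_u)$: start from the zero word, and insert the letters $1$, then the letters $2$, and so on. Hence $\Phi_b$ is a bijection onto the configurations of height at most $b$. The configuration $\Phi_b(w)$ has weight $\|w\|-n_1-\dots-n_b$ and length $|w|$. Moreover $w_1$ is the largest letter $w_u$ with $\gamma_u=0$. It follows that
\begin{equation}\label{eq:Phi}
h(\Phi_b(w))=b\iff w_1\geq b,\qquad\qquad (k,k-b)\in\Phi_b(w)\iff w_1=k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Send $\lambda\in\cC^{2r+1}_i$ to its word $w\in\cW_i$, and then to $\Lambda(\Phi_c(w))$. By~\eqref{eq:Phi} and Lemma~\ref{lem:Lambda}(1), the image consists of the sequences with $f_0=c$ and, if $i<r$, $f_1\leq k-c-1=i-1$. Deleting the $c$ zero parts gives a bijection onto $\cT^{2r+1}_i$. It preserves weight and length by Proposition~\ref{prop:words}.

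A full row of excess $e$ gives a string of length $k$ with label $\gamma_u+k-c$. This is $e+i+1$ if $i<r$, and $e+i-1$ if $i=r$. A cluster at $u=0$ can occur only if $i=r$, and then it repeats the weight of the cluster at $u=1$. By Lemma~\ref{lem:Lambda}(2), all excesses are even if and only if all clusters $u\geq1$ have weight congruent to $i-1$. So $\cC^{2r}_i$ is sent onto $\cT^{2r}_i$.
\end{proof}

\begin{ex}
Let $r=3$, $i=2$ and $\lambda=(3,3,1)$. Then $c=0$, $w=(0,2,1,0,\dots)$ and $\Phi_0(w)=\{(2,3),(1,2)\}$. Applying $\Lambda$ gives $(f_u)=(0,1,1,0,1,0,\dots)$, that is, the partition $(4,2,1)$.
\end{ex}

\begin{proof}[Proof of Corollary~\ref{cor:AD}]
As recalled in~\cite[Section~2]{ADJM}, an element of $\cA_{r,i}$ is given by integers $n_1\geq\dots\geq n_k\geq0$, a partition $\mu_1$ with at most $n_1$ parts, and, for $2\leq j\leq k$, a partition $\mu_j$ with at most $n_j$ parts, each at most $n_{j-1}-n_j$. Its weight is $\sum n_j^2+n_i+\dots+n_k+\sum|\mu_j|$. The same data describe a partition with Durfee squares of sides $n_1,\dots,n_k$, and hence a word $w$. The sequences $\Lambda(\Phi_{i-1}(w))$ are exactly those with $f_0\leq i-1$. Adding $1$ to every part gives an element of $\cT^{2r+1}_i$, of weight $\|w\|+n_i+\dots+n_k$. We conclude with Theorem~\ref{th:main}(1) and the equality $\cC_{r,i}=\cD_{r,i}$ of~\cite{ADJM}.
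\end{proof}

\section{Generators and leading monomials of $\cK^M_i$}\label{sec:ideal}

Write $\cK=\cK^M_i$ and $H(z)=G_M(z)-(-1)^i\,\mathrm{Id}=\sum_nH_nz^n$. The matrix $L_0=L(0)$ has the distinct eigenvalues $\zeta^{\pm i}$, so $H_0=0$. The entries of $H_n$ are homogeneous of weight $n$. We often use that $\chi_a=\chi_b$ if and only if $a\equiv\pm b\bmod 2M$.

\subsection{The product side}

\begin{Proposition}\label{prop:product}
If $i<M/2$, then $\cK$ is generated by homogeneous elements $x_n-\phi_n(x_1,\dots,x_{n-1})$, one for each forbidden $n\geq1$.
\end{Proposition}

\begin{proof}
Since $\tau^M=1$, we have $H(\tau z)L(z)=L(z)H(z)$. We also have $\det G_M=1$. Modulo the entries of $H_1,\dots,H_{n-1}$, these two identities give
$$\tau^nH_nL_0\equiv L_0H_n,\qquad \operatorname{tr}H_n\equiv0.$$
Let $h_{\alpha\beta}$, for $\alpha,\beta\in\{\zeta^i,\zeta^{-i}\}$, be the entries of $H_n$ in the eigenbasis $(\alpha,1)^T$ of $L_0$. Then $(\tau^n\beta-\alpha)h_{\alpha\beta}\equiv0$, and the two diagonal entries are opposite. The ratio $\alpha/\beta$ is $1$ on the diagonal and $\tau^{\pm i}$ off it, and these three values are distinct. So no new generator is needed in weight $n$ if $n$ is not forbidden. If $n$ is forbidden, a single entry $h_{\alpha\beta}$ with $\tau^n\beta=\alpha$ suffices.

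Let $E=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. In the eigenbasis its entries are $E_{\alpha\beta}=\beta/(\alpha-\alpha^{-1})\neq0$. The coefficient of $x_n$ in $H_n$ is $\sum_{m=0}^{M-1}\tau^{mn}L_0^{M-1-m}EL_0^m$. When $\tau^n\beta=\alpha$, its $(\alpha,\beta)$ entry is $M\alpha^{M-1}E_{\alpha\beta}$, which is nonzero.
\end{proof}

The generators in Proposition~\ref{prop:product} eliminate the forbidden variables one after the other, and have these variables as lexicographic leading monomials. This proves Theorem~\ref{th:ideal}(2).

\subsection{The difference conditions}

\begin{Proposition}\label{prop:leading}
The following are reverse lexicographic leading monomials of elements of $\cK$:
\begin{enumerate}
\item $x_j^{r-b}x_{j+1}^b$, for $j\geq1$ and $0\leq b<r$;
\item if $M$ is even, $x_j^{k-b}x_{j+1}^b$, for $j\geq1$, $0\leq b<k$ and $kj+b\equiv i\bmod2$;
\item $x_1^i$.
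\end{enumerate}
In particular, the monomials $x_\lambda$ with $\lambda\in\cT^M_i$ span $\cR/\cK$.
\end{Proposition}

\begin{proof}
Let $K_m(z)$ be the upper left entry of $G_m(z)$, with $K_0=1$. For $m\geq2$, the factorization $G_m(z)=L(\tau^{m-1}z)G_{m-2}(\tau z)L(z)$ shows that the lower right entry is $-K_{m-2}(\tau z)$. Modulo $\cK$ we have $G_m(z)\equiv(-1)^iG_{M-m}(\tau^mz)^{-1}$. Comparing upper left entries gives
\begin{equation}\label{eq:fold}
K_m(z)+(-1)^iK_{M-m-2}(\tau^{m+1}z)\equiv0\qquad(0\leq m\leq M-2).
\end{equation}

In the variables $x_n$, the series $K_m(z)$ is $\Pi_m(z)$ plus terms of degree less than $m$. Let $n=mj+b$, with $j\geq1$ and $0\leq b<m<M$. Among the monomials of weight $n$ and degree at most $m$, the reverse lexicographically largest is $x_j^{m-b}x_{j+1}^b$. Its coefficient in $\Pi_m$ is
$$\tau^{j\binom m2+\binom b2}\prod_{a=1}^b\frac{1-\tau^{m-b+a}}{1-\tau^a}\neq0.$$
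Taking $m=r$ in~\eqref{eq:fold}, where $M-r-2<r$, proves (1). If $M=2r$ and $m=k$, then~\eqref{eq:fold} reads $K_k(z)+(-1)^iK_k(-z)\equiv0$, which proves (2).

For (3), let $\alpha=\zeta^{-i}$, $v_0=(1,\alpha^{-1})^T$ and
$$v(z)=\frac1M\sum_{m=0}^{M-1}\alpha^mG_m(z)^{-1}v_0.$$
Then $v(0)=v_0$. From $G_m(z)=G_{m-1}(\tau z)L(z)$ and $G_M\equiv\alpha^M\mathrm{Id}$ we get $L(z)v(z)\equiv\alpha v(\tau z)$. So the first entry $y(z)=\sum y_nz^n$ of $v(z)$ satisfies $\alpha y(\tau z)+\alpha^{-1}y(\tau^{-1}z)\equiv x(z)y(z)$, that is,
$$(\chi_{i-2n}-\chi_i)\,y_n\equiv x_1y_{n-1}+x_2y_{n-2}+\dots+x_ny_0,\qquad y_0=1.$$
For $0<n<i$ the scalar on the left is nonzero. By induction, $y_n$ is then congruent to a polynomial of weight $n$ in which $x_1^n$ occurs. For $n=i$ the scalar vanishes, and we obtain an element of $\cK$ of weight $i$ in which $x_1^i$ occurs. This monomial is the largest one of its weight.

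Finally, if $\lambda\notin\cT^M_i$, then $x_\lambda$ is divisible by one of the monomials listed.
\end{proof}

\section{Linear independence via Baxter's equation}\label{sec:count}

It remains to show that the spanning set of Proposition~\ref{prop:leading} is linearly independent. We set $x_n=0$ for $n>N$, deform the equations by terms of lower weight, and construct enough distinct solutions. These solutions are indexed by walks.

\subsection{Walks}

Let $1\leq j\leq M-1$. A \emph{step} $j\to j'$ with parameter $p$ is defined by
$$j'=j+k-2p,\qquad 0\leq p\leq k,\qquad p<j,\qquad k-p<M-j.$$
These conditions imply $1\leq j'\leq M-1$. They also imply that $M-j\to M-j'$ is a step with parameter $k-p$. Let $\omega_N(j)$ be the number of walks of $N$ steps starting at $j$, so that $\omega_N(j)=\omega_N(M-j)$.

\begin{Lemma}\label{lem:walks}
For $1\leq j\leq r$, the number of partitions in $\cT^M_j$ with all parts at most $N$ is $\omega_N(j)$.
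\end{Lemma}

\begin{proof}
Both numbers are $1$ for $N=0$. For $0\leq b\leq j-1$, put $j^{(b)}=r-b-1$ if $M$ is even and $b\not\equiv j-1\bmod2$, and $j^{(b)}=r-b$ otherwise. The steps from $j$ lead to $r+m$ for $m=1-j,3-j,\dots,j-1$. Replacing $r+m$ with $M-r-m$ when $m>0$ gives $\omega_N(j)=\sum_{b=0}^{j-1}\omega_{N-1}(j^{(b)})$.

Now take a partition in $\cT^M_j$ with $f_1=b$, delete its parts $1$, and subtract $1$ from the other parts. The weights of the clusters $u\geq2$ drop by $k$. We have $f_2\leq k-b$, and equality gives a cluster of weight $2k-b$. For even $M$, equality is therefore allowed only when $b\equiv j-1$. In every case we obtain a bijection onto $\cT^M_{j^{(b)}}$, so the partitions satisfy the same recurrence.
\end{proof}

\subsection{Polynomial solutions}

Let $a_1,\dots,a_N$ be nonzero complex numbers with distinct $M$-th powers, and put
$$A(z)=\prod_{\ell=1}^N(1-\tau^{-1}a_\ell z),\qquad B(z)=\prod_{\ell=1}^N(1-\tau^{k-1}a_\ell z),\qquad S=\{1-k,\dots,0,1\}.$$
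For a polynomial $\xi\in\C[z]$, we consider the equation
\begin{equation}\label{eq:TQ}
\alpha A(z)y(\tau z)+\alpha^{-1}B(z)y(\tau^{-1}z)=\xi(z)y(z).
\end{equation}

\begin{Lemma}\label{lem:wronskian}
Let $1\leq j\leq M-1$, and let $P,Q\in\C[z]$ satisfy $P(0)=Q(0)=1$ and $\deg P+\deg Q\leq kN$. Suppose that there are $\kappa_1,\dots,\kappa_N\in\C$ such that
\begin{equation}\label{eq:interp}
\tau^{dj}Q(\tau^d/a_\ell)=\kappa_\ell P(\tau^d/a_\ell)\qquad(d\in S,\ 1\leq\ell\leq N).
\end{equation}
Then there is a polynomial $\xi$ of degree at most $N$, with $\xi(0)=\chi_j$, such that~\eqref{eq:TQ} holds for both $(y,\alpha)=(P,\zeta^{-j})$ and $(y,\alpha)=(Q,\zeta^j)$.
\end{Lemma}

\begin{proof}
Define
$$W(z)=\frac{\zeta^jP(z)Q(\tau z)-\zeta^{-j}P(\tau z)Q(z)}{\zeta^j-\zeta^{-j}},\qquad
V(z)=\frac{\zeta^{2j}P(\tau^{-1}z)Q(\tau z)-\zeta^{-2j}P(\tau z)Q(\tau^{-1}z)}{\zeta^j-\zeta^{-j}}.$$
Both have degree at most $kN$, with $W(0)=1$ and $V(0)=\chi_j$. Expanding shows that both pairs $(y,\alpha)$ satisfy
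$$\alpha W(\tau^{-1}z)y(\tau z)+\alpha^{-1}W(z)y(\tau^{-1}z)=V(z)y(z).$$
By~\eqref{eq:interp}, $W$ vanishes at $\tau^d/a_\ell$ for $1-k\leq d\leq0$, and $V$ vanishes there for $2-k\leq d\leq0$. Put $\Omega(z)=\prod_\ell\prod_{d=0}^{k-2}(1-\tau^da_\ell z)$. Then $W(z)=B\Omega$, $W(\tau^{-1}z)=A\Omega$, and $\Omega$ divides $V$. Take $\xi=V/\Omega$.
\end{proof}

We first solve~\eqref{eq:interp} for a single step.

\begin{Lemma}\label{lem:local}
Let $N=1$ and $a_1=1$, and let $j\to j'$ be a step with parameter $p$. Then~\eqref{eq:interp} has exactly one solution $(P,Q,\kappa_1)$ with $P(0)=Q(0)=1$, $\deg P=p$ and $\deg Q=k-p$. For this solution, $\xi(z)=\chi_j-\zeta^{k-2}\chi_{j'}z$.
\end{Lemma}

\begin{proof}
For $\xi=\chi_j+\xi_1z$ and $\alpha=\zeta^{-j}$, equation~\eqref{eq:TQ} is the recurrence
\begin{equation}\label{eq:rec}
(\chi_{j-2n}-\chi_j)\,y_n=\bigl(\xi_1+\zeta^{k-2}\chi_{j'+2(p+1-n)}\bigr)\,y_{n-1}.
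\end{equation}
Taking $n=p+1$, we see that a solution of degree $p$ forces $\xi_1=-\zeta^{k-2}\chi_{j'}$. For this value of $\xi_1$, both scalars in~\eqref{eq:rec} are nonzero for $1\leq n\leq p$, because $p<j$ and $j'+p<M$. So there is a unique solution $P$ of degree $p$ with $P(0)=1$.

After multiplication by $-1$, the equation for $\alpha=\zeta^j$ is the one just treated, for the step $M-j\to M-j'$. So it has a unique solution $Q$ of degree $k-p$ with $Q(0)=1$. As $\deg P\leq k$, the polynomial $P$ does not vanish at all the $k+1$ points $\tau^d$, $d\in S$. With Lemma~\ref{lem:wronskian}, this proves uniqueness.

For existence, note that the sequences $F_d=P(\tau^d)$ and $F_d=\tau^{dj}Q(\tau^d)$ both satisfy
$$\zeta^{-j}A(\tau^d)F_{d+1}+\zeta^jB(\tau^d)F_{d-1}=\xi(\tau^d)F_d.$$
We have $A(\tau)=0$, and $B(\tau^d)\neq0$ for $2-k\leq d\leq1$. So $F_1$ determines $(F_d)_{d\in S}$ linearly, and the second sequence is a multiple of the first on $S$.
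\end{proof}

We now glue the steps of a walk, placing each one at its own scale.

\begin{Proposition}\label{prop:points}
Let $a_\ell=\varepsilon^\ell$, with $\varepsilon\neq0$ small enough. There are at least $\omega_N(i)$ polynomials $\xi$ of degree at most $N$, with $\xi(0)=\chi_i$, for which~\eqref{eq:TQ} has a polynomial solution with $y(0)=1$ for each of $\alpha=\zeta^{-i}$ and $\alpha=\zeta^i$.
\end{Proposition}

\begin{proof}
Fix a walk $i=j_0\to j_1\to\dots\to j_N$ with parameters $p_1,\dots,p_N$. We look for a solution of~\eqref{eq:interp}, with $j=i$, of the form
$$P(z)=\prod_{\ell=1}^NP_\ell(\varepsilon^\ell z),\qquad Q(z)=\prod_{\ell=1}^NQ_\ell(\varepsilon^\ell z),$$
where $P_\ell(0)=Q_\ell(0)=1$, $\deg P_\ell\leq p_\ell$ and $\deg Q_\ell\leq k-p_\ell$.

Up to a power of $\varepsilon$ which does not depend on $d$,
$$P(\tau^d\varepsilon^{-\ell})=\tau^{d(p_1+\dots+p_{\ell-1})}P_\ell(\tau^d)\,U_{\ell,d}.$$
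Here $U_{\ell,d}$ is a polynomial in $\varepsilon$ and the unknown coefficients. At $\varepsilon=0$ it reduces to the product, over $m<\ell$, of the coefficients of $z^{p_m}$ in $P_m$. The same holds for $Q$, with $k-p_m$ in place of $p_m$ and a polynomial $U'_{\ell,d}$. Since $j_{\ell-1}=i+\sum_{m<\ell}(k-2p_m)$, after rescaling $\kappa_\ell$ the system~\eqref{eq:interp} becomes
\begin{equation}\label{eq:system}
\tau^{dj_{\ell-1}}Q_\ell(\tau^d)\,U'_{\ell,d}=\kappa_\ell P_\ell(\tau^d)\,U_{\ell,d}\qquad(d\in S,\ 1\leq\ell\leq N).
\end{equation}
This is a system of $(k+1)N$ polynomial equations in $(k+1)N$ unknowns, depending polynomially on $\varepsilon$.

Set $\varepsilon=0$, and restrict to the open set where all $P_\ell$ and $Q_\ell$ have their maximal degree. There $U_{\ell,d}$ and $U'_{\ell,d}$ are nonzero and independent of $d$, so Lemma~\ref{lem:local} shows that~\eqref{eq:system} has exactly one solution. An isolated zero of a holomorphic map $\C^n\to\C^n$ has positive local degree, and so persists under perturbation. Hence~\eqref{eq:system} has solutions for all small $\varepsilon$, tending to this one as $\varepsilon\to0$. For $\varepsilon\neq0$, Lemma~\ref{lem:wronskian} gives a polynomial $\xi$.

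It remains to recover the walk from $\xi$. Put $z=u\varepsilon^{-\ell}$, with $u$ fixed and generic, and $Z=\prod_{m<\ell}(-\zeta^{k-2}\varepsilon^{m-\ell}u)$. As $\varepsilon\to0$,
$$\frac{A(z)}Z\to\zeta^{-k(\ell-1)}(1-\tau^{-1}u),\qquad \frac{B(z)}Z\to\zeta^{k(\ell-1)}(1-\tau^{k-1}u),$$
$$\frac{P(\tau^{\pm1}z)}{P(z)}\to\tau^{\pm(p_1+\dots+p_{\ell-1})}\frac{P_\ell(\tau^{\pm1}u)}{P_\ell(u)},$$
where $P_\ell$ now denotes the limiting polynomial. By~\eqref{eq:TQ} for $P$, and Lemma~\ref{lem:local} for the step $j_{\ell-1}\to j_\ell$,
$$\xi(z)/Z\to\chi_{j_{\ell-1}}-\zeta^{k-2}\chi_{j_\ell}u.$$
The quantity $Z$ does not depend on the walk, and $\chi_1,\dots,\chi_{M-1}$ are distinct. Applying this at the first index $\ell$ where two walks differ shows that they give different polynomials $\xi$ for small $\varepsilon$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{th:ideal}(1)]
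Fix $N$ and a small $\varepsilon$. Let $\Xi\subset\C^N$ be the set of coefficient vectors $(\xi_1,\dots,\xi_N)$ of $\omega_N(i)$ distinct polynomials given by Proposition~\ref{prop:points}. Set $x_n=0$ for $n>N$, and
$$\widetilde L(z)=\begin{pmatrix}x(z)/A(z)&-B(z)/A(z)\\1&0\end{pmatrix},\qquad \widetilde H(z)=\widetilde L(\tau^{M-1}z)\cdots\widetilde L(z)-(-1)^i\,\mathrm{Id}.$$
At a point of $\Xi$, equation~\eqref{eq:TQ} says that $v(z)=(y(z),\alpha^{-1}y(\tau^{-1}z))^T$ satisfies $\widetilde L(z)v(z)=\alpha v(\tau z)$. Iterating $M$ times gives $\widetilde H(z)v(z)=0$. The two vectors $v$, for $\alpha=\zeta^{\pm i}$, are independent at $z=0$. Therefore $\widetilde H$ vanishes on $\Xi$.

Since $A(0)=B(0)=1$, the coefficient of $z^n$ in $\widetilde H$ is $H_n$ plus polynomials of weight less than $n$. Let $\cR_N=\cR/(\cK,x_{N+1},x_{N+2},\dots)$. By induction on the weight, any set of monomials in $x_1,\dots,x_N$ which spans $\cR_N$ also spans the space of functions on $\Xi$. Hence $\dim\cR_N\geq\omega_N(i)$.

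By Proposition~\ref{prop:leading}, $\cR_N$ is spanned by the $x_\lambda$ with $\lambda\in\cT^M_i$ and $\lambda_1\leq N$. By Lemma~\ref{lem:walks}, there are exactly $\omega_N(i)$ of these, so they are linearly independent. As $N$ is arbitrary, the $x_\lambda$ with $\lambda\in\cT^M_i$ form a basis of $\cR/\cK$. The standard monomials form a basis contained in this one, so the two coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
By Theorem~\ref{th:ideal}, the part of weight $n$ of $\cR/\cK$ has two monomial bases, indexed by the partitions of $n$ in $\cT^M_i$ and in $\cE^M_i$. To expand $x_\lambda$ in the second basis, one replaces each forbidden variable with a polynomial of the same weight in the non-forbidden ones. So $x_\mu$ can occur only if $\mu$ is obtained from $\lambda$ by splitting its forbidden parts. The transition matrix is invertible, and any nonzero term in the expansion of its determinant gives the required bijection.
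\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:even}]
Let $\cK^{\mathrm{top}}$ be the ideal spanned by the highest degree parts of the weight-homogeneous elements of $\cK$. In weight $n$ it has the same codimension as $\cK$, namely $T^{2r}_i(n)$. By the proof of Proposition~\ref{prop:leading}, it contains the generators of $\cJ'_{r,i}$, and their leading monomials are those listed there. So the codimension of $\cJ'_{r,i}$ in weight $n$ is both at least and at most $T^{2r}_i(n)$. This proves the first assertion.

For the second, we use Bressoud's identity, which in the following form holds also for $i=r$ (see~\cite[Section~1]{DJK}):
$$\sum_{n\geq0}T^{2r}_i(n)q^n=\prod_{m\geq1}\frac{(1-q^{Mm})(1-q^{Mm-i})(1-q^{Mm-M+i})}{1-q^m}.$$
Let $\cJ$ be a graded ideal whose quotient has this series, and write $\cJ_{(n)}$ for its part of weight $n$. Since $M-i\neq i+1$, the spaces $\cJ_{(i)}$ and $\cJ_{(i+1)}$ have the same positive dimension, so $\cJ_{(i+1)}=x_1\cJ_{(i)}$. If $x_m$ is the variable of largest index occurring in $\cJ_{(i)}$, then $x_{m+1}$ occurs in $D\cJ_{(i)}$ but not in $x_1\cJ_{(i)}$. Thus $\cJ$ is not stable under $D$.
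\end{proof}

\section{Remarks and open problems}\label{sec:final}

The bijection of Theorem~\ref{th:main}(2) is extracted from a determinant. It can be computed in each weight, but we have no direct combinatorial rule for it.

For odd $M$, the pairs $(\cC^M_i,\cT^M_i)$ and $(\cT^M_i,\cE^M_i)$ come from two different ideals, $\cJ_{r,i}$ and $\cK^M_i$. We do not know whether the monomials indexed by $\cC^M_i$ also form a basis of $\cR/\cK^M_i$. If they do, then $\cC^M_i$ too can be matched with $\cE^M_i$ by splitting the forbidden parts.

For even $M$, the set $\cC^M_i$ is not in general closed under deleting parts, so it does not index the standard monomials of an ideal. This cannot be repaired inside Afsharijoo's set. Indeed, suppose that a subset of $\cC^{2r+1}_r$ is equinumerous with $\cT^{2r}_r$ by weight and length. It must contain $(2,2,1^{r-2})$, the only possible partner of $(3,1^{r-1})$. It must omit $(2,1^{r-2})$, since $\cT^{2r}_r$ has no partition of that weight and length.

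Finally, the lexicographic standard monomials of $\cJ'_{r,i}$ give another companion to Bressoud's identities, and this one is closed under deleting parts. We have not determined it, so the lexicographic half of the question in~\cite[Section~7]{ADJM} remains open for this ideal.

\begin{thebibliography}{99}

\bibitem{A} P. Afsharijoo, \emph{Looking for a new version of Gordon's identities}, Ann. Comb. \textbf{25} (2021), 543--571.

\bibitem{ADJM} P. Afsharijoo, J. Dousse, F. Jouhet and H. Mourtada, \emph{New companions to the Andrews--Gordon identities motivated by commutative algebra}, Adv. Math. \textbf{417} (2023), 108946; arXiv:2104.09422.

\bibitem{AP} R. Ait El Manssour and G. Pogudin, \emph{Multiplicity structure of the arc space of a fat point}, arXiv:2111.10446.

\bibitem{A79} G. E. Andrews, \emph{Partitions and Durfee dissection}, Amer. J. Math. \textbf{101} (1979), 735--742.

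\bibitem{Bax} R. J. Baxter, \emph{Exactly Solved Models in Statistical Mechanics}, Academic Press, London, 1982.

\bibitem{BR} V. V. Bazhanov and N. Yu. Reshetikhin, \emph{Critical RSOS models and conformal field theory}, Internat. J. Modern Phys. A \textbf{4} (1989), 115--142.

\bibitem{B} D. M. Bressoud, \emph{A generalization of the Rogers--Ramanujan identities for all moduli}, J. Combin. Theory Ser. A \textbf{27} (1979), 64--68.

\bibitem{BMS} C. Bruschek, H. Mourtada and J. Schepers, \emph{Arc spaces and the Rogers--Ramanujan identities}, Ramanujan J. \textbf{30} (2013), 9--38.

\bibitem{Cox} H. S. M. Coxeter, \emph{Frieze patterns}, Acta Arith. \textbf{18} (1971), 297--310.

\bibitem{DJK} J. Dousse, F. Jouhet and I. Konan, \emph{Combinatorial approach to Andrews--Gordon and Bressoud type identities}, arXiv:2403.05414.

\bibitem{EG} A. Eremenko and A. Gabrielov, \emph{Degrees of real Wronski maps}, Discrete Comput. Geom. \textbf{28} (2002), 331--347.

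\bibitem{FJMM} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Symmetric polynomials vanishing on the shifted diagonals and Macdonald polynomials}, Int. Math. Res. Not. (2003), 1015--1034.

\bibitem{Go} B. Gordon, \emph{A combinatorial generalization of the Rogers--Ramanujan identities}, Amer. J. Math. \textbf{83} (1961), 393--399.

\bibitem{GSLZ} J. Guo, H. Shen, J. Liu and L. Zhi, \emph{A solution to Iima--Yoshino Problem 2.3}, arXiv:2609.06477.

\bibitem{HJKOS} Y. Hara, M. Jimbo, H. Konno, S. Odake and J. Shiraishi, \emph{On Lepowsky--Wilson's $\mathcal Z$-algebra}, arXiv:math/0005203.

\bibitem{IY} K. Iima and Y. Yoshino, \emph{Gr\"obner bases for the polynomial ring with infinite variables and their applications}, Comm. Algebra \textbf{37} (2009), 3424--3437.

\bibitem{KKR} S. V. Kerov, A. N. Kirillov and N. Yu. Reshetikhin, \emph{Combinatorics, the Bethe ansatz and representations of the symmetric group}, J. Soviet Math. \textbf{41} (1988), 916--924.

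\bibitem{LW} J. Lepowsky and R. L. Wilson, \emph{The structure of standard modules, II}, Invent. Math. \textbf{79} (1985), 417--442.

\bibitem{W} S. O. Warnaar, \emph{The Andrews--Gordon identities and $q$-multinomial coefficients}, Comm. Math. Phys. \textbf{184} (1997), 203--232.

\end{thebibliography}

\end{document}
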